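\documentclass{amsart}
\usepackage{amssymb}
\newcommand\R{\mathbb{R}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cE{\mathcal{E}}
\newcommand\WF{\operatorname{WF}}
\newcommand\WFSc{\WF_{\mathrm{Sc}}}
\newcommand\supp{\operatorname{supp}}
\newcommand\spec{\operatorname{spec}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\dS{\dot\Sigma}
\newcommand\dT{\dot T}
\newcommand\xb{\bar x}
\newcommand\xib{\bar\xi}
\newcommand\rb{\bar\rho}
\newcommand\sib{\bar\sigma}
\newcommand\ep{\epsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

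\begin{document}

\title[Singular interactions and the radial sets]
{Propagation of singularities in many-body scattering:
singular interactions and the radial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vasy showed that, for smooth potentials, the wave front set at infinity of a
generalized eigenfunction of a many-body Hamiltonian is made up of generalized
broken bicharacteristics. We strengthen this theorem in two ways. First, we
prove it for potentials with arbitrary form-compact local singularities and
with hard cores, so that it applies to the Coulomb Hamiltonians of atoms and
molecules. Second, we obtain propagation at the radial points, where Vasy's
theorem is vacuous: a singularity at a radial point of non-zero momentum is a
limit of non-radial singularities, unless it has exactly the strength of a
spherical wave. No assumption is made on the number of particles, the bound
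states or the thresholds.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the behavior at infinity of polynomially bounded solutions
of $(H-\lambda)u=f$, where $H=\Delta+\sum_a V_a$ is a many-body Hamiltonian. The
directions and momenta at which $u$ fails to decay rapidly form its wave front
set at infinity. By the main theorem of Vasy's paper \cite{V}, this set is, away
from the wave front set of $f$, a union of maximally extended generalized broken
bicharacteristics. These curves describe freely moving clusters which exchange
particles and energy when they collide.

That theorem has two limitations. The first is that the $V_a$ must be smooth,
because the proof takes place in an algebra of pseudo-differential operators
that contains the functions of $H$. The Coulomb interaction is therefore covered
only after its singularity has been removed. The second concerns the radial
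points, where the clusters move straight towards or away from the origin. The
constant curve at such a point is a generalized broken bicharacteristic, so the
theorem says nothing there. As Vasy points out, it leaves open the possibility
that singularities are created at the radial sets. We address both limitations.

\begin{thm*}
Suppose that each $V_a$ is the sum of a real symbol of negative order and a
real, compactly supported, form-compact term; hard cores may also be present.
Let $\lambda\in\R$, and let $u$ be a polynomially bounded weak solution of
$(H-\lambda)u=0$. Then the wave front set of $u$ relative to any weighted space
$\la y\ra^{-l}H^1$, $l\le\infty$, is a union of maximally extended generalized
broken bicharacteristics.

Moreover, for $l<-1/2$ each outgoing radial point of this set is the forward
limit of a non-constant bicharacteristic contained in the set. An outgoing
radial point at which $u$ is regular for some weight $l_0>-1/2$, but singular
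for a larger weight, is a limit of non-radial singular points with larger radial
momentum.
\end{thm*}

The precise statements, which allow a right hand side $f$, are
Theorems~\ref{thm:prop} and~\ref{thm:radial}. The weight $-1/2$ is that of a
spherical wave, and it has to be excepted even when $V=0$. As an application we
extend Vasy's description of the wave front set of $R(\lambda+i0)f$, for
decaying $f$, to singular interactions. We do not treat the S-matrices.

Propagation of singularities at infinity was introduced by Melrose \cite{Mel} in
the two-body setting. Vasy proved it for three bodies in \cite{V3}, for many
bodies without bound states in \cite{VN}, and in general in \cite{V}. For smooth
potentials the result is now known at all real energies
\cite[Theorem~3.1]{Vs} and for finite weights; see the recent account of
Epstein, Mazzeo, Quinn and Vasy \cite[Appendix~C]{EMQV}. These two features of
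Theorem~\ref{thm:prop} are thus not new in themselves. For singular
interactions, the closest results we know are the propagation and resolvent
estimates of Skibsted \cite{Sk}, of G\'erard, Isozaki and Skibsted \cite{GIS},
and of Adachi, Itakura, Ito and Skibsted \cite{AIIS}. They are based on the
radial momentum, and they do not follow individual trajectories through
collisions.

Estimates at radial sets also go back to \cite{Mel}. Haber and Vasy \cite{HV}
localized them to a single point of a Lagrangian manifold of radial points, and
their theorem is the model for ours. Radial point estimates in geometries of
three-body type appear in \cite{V3,BDG,Ma}. With more bodies, the radial set may
have infinitely many layers accumulating on each other, and bicharacteristics
may both enter and leave an outgoing radial point in finite time. We are not
aware of an earlier result localized at an arbitrary point of this set, even for
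smooth potentials.

Our proof uses positive commutators, but no many-body calculus. Near a collision
plane $X_a$ we localize only in position and in the external momentum $D_a$.
Such operators commute exactly with the singular parts of the potentials; they
are familiar from the work on asymptotic completeness, see for example
\cite{Der}. The commutator estimate is phrased as a condition at points where a
function attains a minimum on the wave front set. This is the exterior normal
formulation of flow invariance due to Bony \cite{Bony}, see also
\cite[Section~8.5]{Hor}. It lets us take as commutant a function of a single
first order operator, and only two commutators with $H$ are needed. The first
order part of this operator is built from Graf's vector field \cite{Graf}, which
Skibsted \cite{Sk}, Griesemer \cite{Gri} and Ito and Skibsted \cite{IS} used to
obtain the Mourre estimate for singular interactions.

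From \cite{V} we take the compressed phase space, the use of the Mourre estimate
of a subsystem in the normal variables, and the alternative based on the sign of
$x^a\cdot\xi$. The construction of bicharacteristics by compactness is due to
Melrose and Sj\"ostrand \cite{MS} and Lebeau \cite{Leb}. At a radial point we
use a different argument, which compares the flux of $u$ through successive
cross sections of a thin cone with the flux through its side.

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:loc}
contains the elliptic theory and Section~\ref{sec:rays} the geometry. The
commutator estimate is proved in Section~\ref{sec:comm}, and the two theorems in
Sections~\ref{sec:prop} and~\ref{sec:radial}. Section~\ref{sec:res} deals with
the resolvent. In the appendix we check that Theorem~\ref{thm:prop} contains the
theorem of \cite{V}.

\section{Notation and detailed statement of results}\label{sec:results}
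Let $X$ be a Euclidean space, and let $\{X_a\}$ be a finite family of subspaces
which is closed under intersection and contains $X_0=X$ and $X_1=\{0\}$. We put
$X^a=X_a^\perp$, write $y=y_a+y^a$ accordingly, and write $b\le a$ if
$X_a\subset X_b$. Let
\[
Y_a=X\setminus\bigcup_{b\not\le a}X_b,\qquad X'_a=X_a\cap Y_a .
\]
The sets $X'_a$ partition $X$, and $Y_a=\bigcup_{b\le a}X'_b$ is an open cone.
We write $D=-i\partial_y$ and $\Delta=D^2$.

For each $a\ne0$ we are given an open set $\Omega_a\subset X^a$ whose
complement, the hard core, is compact and possibly empty. We are also given a
function $V_a=V_a^t+V_a^c$, with both terms real, such that for some
$\mu\in(0,1]$
\begin{equation}\label{eq:V}
\begin{split}
&V_a^t\in C^\infty(X^a),\quad
|\partial^\alpha V_a^t(y^a)|\le C_\alpha\la y^a\ra^{-\mu-|\alpha|},\\
&V_a^c\ \text{has bounded support and is compact from}\
H^1_0(\Omega_a)\ \text{to its dual}.
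\end{split}
\end{equation}
This is the setting of \cite[Section~1.2]{IS}. It includes Coulomb and Yukawa
interactions in dimension at least two, square wells and hard spheres. We fix
$R_0$ so that all hard cores and all $\supp V_a^c$ lie in $|y^a|<R_0$.

Let $\Omega^a=\{y^a\in X^a:\ y^b\in\Omega_b\ \text{for}\ 0\ne b\le a\}$. The
subsystem Hamiltonian $H^a=\Delta_{X^a}+\sum_{0\ne b\le a}V_b(y^b)$ has form
domain $H^1_0(\Omega^a)$; for $a=0$ it is the zero operator on $\mathbb C$. For
$a=1$ we write simply $H$ and $\Omega$. Put
\[
\Lambda_a=\bigcup_{b<a}\spec_{pp}H^b,\qquad
\Lambda'_a=\bigcup_{b\le a}\spec_{pp}H^b .
\]
These sets are closed and countable, and the eigenvalues of $H^a$ accumulate
only at $\Lambda_a$. For $a\neq0$ the essential spectrum of $H^a$ is
$[\min\Lambda_a,\infty)$. See \cite[Section~1.1]{AIIS} for these facts.

Let $\cH^1=H^1_0(\Omega)$, regarded as a closed subspace of $H^1(X)$, and let
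$\cH^{-1}$ be its dual. Their norms are $\|\cdot\|_{\pm1}$, and $\|\cdot\|$ is
the $L^2$ norm. Throughout the paper
\[
\lambda\in\R,\qquad P=H-\lambda,\qquad
u\in\la y\ra^{N}\cH^1\ \text{for some}\ N,\qquad f=Pu\in\la y\ra^N\cH^{-1}.
\]

We use the conic version of the compressed phase space,
\[
\dT=\bigcup_{a\ne1}X'_a\times X_a .
\]
A basis of neighborhoods of $\rb=(\xb,\xib)\in X'_a\times X_a$ is given by the
\emph{boxes} $\{(x,\xi)\in\dT:\ |x-\xb|<r,\ |\xi_a-\xib|<r\}$, where $r$ is so
small that the closed ball of radius $r$ about $\xb$ lies in $Y_a$. Dilations
act on $\dT$ in the variable $x$. The characteristic set is
\[
\dS=\bigcup_{a\ne1}\{(x,\xi)\in X'_a\times X_a:\ \lambda-|\xi|^2\in\spec H^a\}.
\]

A \emph{localizer of type $a$}, $a\neq1$, is an operator depending on a small
parameter $h>0$ of the form
\begin{equation}\label{eq:G}
G=\varphi(hy)\,g(D_a)\,\varphi(hy),\qquad \varphi\in C_c^\infty(Y_a;\R),\quad
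g\in\R+C_c^\infty(X_a;\R).
\end{equation}
For small $h$ the sets $\Omega$ and $X_a\times\Omega^a$ agree near
$h^{-1}\supp\varphi$, so $G$ is uniformly bounded on $\cH^{\pm1}$. We call $G$ a
\emph{localizer at} $\rb\in X_a'\times X_a$ if it has type $a$, $g$ has compact
support, $\varphi=1$ near $\xb$ and $g=1$ near $\xib$.

The symbol $\cO^l$ stands for any function $r(h)\ge0$ with
$\int_0^{h_0}h^{-2l}r(h)^2\,dh/h<\infty$ for some $h_0>0$. When $l=\infty$ this
is required for every real $l$.

\begin{Def}
Let $k=\pm1$ and $l\in\R\cup\{\infty\}$. A point $\rho\in\dT$ is not in
$\WF^{k,l}(w)$ if $\|Gw\|_k=\cO^l$ for some localizer $G$ at $\rho$. We
abbreviate
\[
W^l=\WF^{1,l}(u),\qquad S^l=\WF^{-1,l+1}(f).
\]
\end{Def}

Thus $\rho\notin W^l$ says that $\la y\ra^lu$ is in $\cH^1$ microlocally at
$\rho$. The sets $W^l$ and $S^l$ are closed, conic, increasing in $l$, and empty
for very negative $l$.

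\begin{Def}\label{def:ray}
A \emph{broken bicharacteristic}, or \emph{ray}, is a map
$t\mapsto(x(t),\xi(t))$ from a non-trivial interval to $\dS$ such that
\begin{enumerate}
\item $x$ is Lipschitz, and $\dot x=2\xi$ almost everywhere;
\item for each $a$, $\xi_a$ is constant on every interval on which
$x(t)\in Y_a$;
\item for almost every $t$, $\lambda-|\xi(t)|^2\in\Lambda'_a$, where $a$ is
determined by $x(t)\in X'_a$.
\end{enumerate}
\end{Def}

Condition (ii) is conservation of the external momentum, and (iii) is
conservation of energy. Modulo dilations and reparameterization, every ray is a
generalized broken bicharacteristic in the sense of \cite{V}; see the appendix.

\begin{thm}\label{thm:prop}
Assume \eqref{eq:V}, and let $l\in\R\cup\{\infty\}$. Then
$W^l\setminus S^l\subset\dS$, and every point of $W^l\setminus S^l$ lies on a
ray $\gamma:(t_-,t_+)\to W^l\setminus S^l$ which is maximally extended. That is,
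at each finite endpoint either $x(t)\to0$ or $\gamma(t)$ tends to a point of
$S^l$.
\end{thm}

The radial momentum is $\sigma=x\cdot\xi/|x|$; it is $-\tau$ in the notation of
\cite{V}. A point $(x,\xi)\in X'_a\times X_a$ is \emph{radial} if
$\xi=\sigma x/|x|$ and $\lambda-\sigma^2\in\Lambda'_a$. It is then
\emph{outgoing} if $\sigma>0$ and \emph{incoming} if $\sigma<0$. Radial points
with $\sigma=0$ exist only if $\lambda\in\Lambda_1$.

\begin{thm}\label{thm:radial}
Assume \eqref{eq:V}. Let $l\in\R$, and let $\rb=(\xb,\xib)\in X'_a\times X_a$ be
an outgoing radial point in $W^l\setminus S^l$.
\begin{enumerate}
\item If $l<-1/2$, then $W^l$ contains a ray, free of radial points, which
converges to $\rb$ modulo dilations as $t$ increases to a finite or infinite
limit.
\item If $\rb\notin W^{l_0}$ for some $l_0>-1/2$, then $\rb$ is a limit of
non-radial points of $W^l$ at which $\xi_a=\xib$ and $\sigma>\sigma(\rb)$. If,
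in addition, $\Lambda'_a$ does not accumulate at $E=\lambda-|\xib|^2$ from
below, then $W^l$ contains a ray which starts at $\rb$ and leaves $X_a$ at once.
\end{enumerate}
The same holds at incoming radial points, with $t$ and $\sigma$ replaced by $-t$
and $-\sigma$.
\end{thm}

The additional hypothesis in (ii) holds if $\Lambda_1$ is discrete, or if $E$ is
not a threshold of $H^a$. If $a=0$ or $E\le\min\Lambda_a$, then $\dS$ has no
points of the kind described in (ii). In that case (ii) says that regularity at
$\rb$ for one weight above $-1/2$ implies all the regularity that $f$ allows, as
in the two-body problem. In general it identifies the obstruction, namely the
breakup of an outgoing cluster.

\begin{cor}\label{cor:radial}
\begin{enumerate}
\item Suppose that $\rho\in W^\infty\setminus S^\infty$ has $\xi\ne0$ and is not
in the closure of the non-radial part of $W^\infty$. Then
$\inf\{l:\rho\in W^l\}=-1/2$.
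\item Suppose that $\lambda\notin\Lambda_1$, $l<-1/2$ and $S^l=\emptyset$. Then
every connected component of $W^l$ contains both an incoming and an outgoing
radial point.
\end{enumerate}
\end{cor}

The exceptional case does occur. Take $H=\Delta$ on $\R^3$, $\lambda=1$, and a
smooth $u$ equal to $e^{i|y|}/|y|$ for $|y|>1$. Then $W^l$ is empty for
$l<-1/2$, and it is the outgoing radial set for $l\ge-1/2$.

Our last result extends the first assertion of \cite[Theorem~2.4]{V}.

\begin{thm}\label{thm:res}
Assume \eqref{eq:V}, $\lambda\notin\Lambda'_1$ and $-1/2<l\le\infty$. Let
$\la y\ra^{l+1}f\in L^2(\Omega)$, for all real weights if $l=\infty$, and let
$u=R(\lambda+i0)f=(H-\lambda-i0)^{-1}f$. Then $\sigma>0$ on $W^l$. Every point
of $W^l$ is the final point of a ray in $W^l$ whose closure modulo dilations
contains an outgoing radial point.
\end{thm}

\section{Localizers and the characteristic set}\label{sec:loc}
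We begin with the topology. If $x_n\to x\in X'_a$, $a\neq1$, and $\xi_n\to\xi$
in $X$, then a sequence $(x_n,\xi_n)\in\dT$ converges to $(x,\xi_a)$. For $b<a$
we have $\spec H^b+[0,\infty)\subset\spec H^a$, so $\dS$ is closed. Since $\xi$
is bounded on $\dS$, the part of $\dS$ over a compact subset of $X\setminus0$ is
compact. If a smooth vector field $Z_0$ is tangent to all the $X_b$ in an open
set, then $Z_0(x)\cdot\xi$ is continuous on $\dS$ over that set. This applies to
$\sigma$ and, over $Y_a$, to
\[
\eta_a=x^a\cdot\xi .
\]

From now on $h$ is small, and a function of $x$ acts by multiplication with
$x=hy$. Let $\Psi^m$ be the class of operators $p(hy,D;h)$ with
$|\partial_x^\alpha\partial_\xi^\beta p|\le C_{\alpha\beta}\la\xi\ra^m$. This is
the usual semiclassical calculus in the variable $x$ \cite[Chapter~4]{Zw}. Its
elements are uniformly bounded from $H^{k+m}(X)$ to $H^k(X)$, and
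$[\Psi^m,\Psi^{m'}]\subset h\Psi^{m+m'}$. A product is $O(h^\infty)$ if the
supports of the symbols are a positive distance apart. Localizers belong to
$\Psi^0$, are symmetric and preserve $\cH^1$. Hence bounds for polynomials in
localizers pass from $H^1(X)$ to $\cH^1$ by restriction, and to $\cH^{-1}$ by
duality.

For $G$ as in \eqref{eq:G} let
$\supp G=\{(x,\xi)\in\dT:x\in\supp\varphi,\ \xi_a\in\supp g\}$. We say that $G$
is \emph{$\delta$-close} to $\rb\in X'_a\times X_a$ if it has type $a$ and
$\varphi$, $g$ are supported in the balls of radius $\delta$ about $\xb$,
$\xib$. We write $G\prec\tilde G$ if the two localizers have the same type,
$\tilde g$ has compact support, $\tilde\varphi=1$ near $\supp\varphi$ and
$\tilde g=1$ near $\supp g$.

A \emph{family} is an $h$-dependent element $w$ of $\cH^1$, of norm $O(h^{-N})$
for some $N$, supported where $hy$ lies in a fixed compact subset of
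$X\setminus0$. The definition of $\WF^{1,l}(w)$ applies to families without
change.

Suppose that $G_0$ is a localizer at $\rho$. Then $G=GG_0+O(h^\infty)$ for all
localizers $G$ supported in a fixed small box about $\rho$. So if
$\rho\notin\WF^{k,l}(w)$, then $\|Gw\|_k=\cO^l$ for all these $G$, and wave
front sets are closed. In the same way
\[
\WF^{1,l}(Gw)\subset\WF^{1,l}(w)\cap\supp G,\qquad
\rho\notin\WF^{1,l}((1-G_0)w),
\]
and multiplication by a cutoff function of $x$ behaves like $G$. For $u$ and
$f$, which do not depend on $h$, we may replace $h$ by a constant multiple of
$h$. Thus $W^l$ and $S^l$ are conic. By a partition of unity in $x$, the box
above may then be replaced by the cone that it generates.

The potentials are infinitesimally form bounded, so
\begin{equation}\label{eq:coer}
\|w\|_1\le C_0(\|w\|+\|Pw\|_{-1}),\qquad w\in\cH^1.
\end{equation}
Most of our error terms are measured by
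\[
\cE(w)=h\|w\|_1+\|Pw\|_{-1}.
\]
A localizer of type $a$ commutes with $V^t_b$ and $V_b^c$ for $b\le a$. For
$b\not\le a$, $V_b^c$ vanishes near $h^{-1}\supp\varphi$. Near that set we
therefore have $\sum_{b\not\le a}V_b=J(hy;h)$, where $J$ and all its
$x$-derivatives are $O(h^\mu)$. It follows that
\begin{equation}\label{eq:PG}
[P,G]=[\Delta,\varphi]g(D_a)\varphi+\varphi g(D_a)[\Delta,\varphi]
+\varphi[J,g(D_a)]\varphi\in h\Psi^1,
\end{equation}
and the last term is in $h^{1+\mu}\Psi^0$. Consequently, for $G\prec\tilde G$ in
the second inequality,
\begin{equation}\label{eq:EG}
\cE(Gw)\le C\cE(w),\qquad
\cE(Gu)\le\|Gf\|_{-1}+Ch\|\tilde Gu\|_1+O(h^\infty).
\end{equation}
Let $H_a=D_a^2+H^a$, acting on $X_a\times\Omega^a$. Since
$(H_a-\lambda)Gw=(P-J)Gw$, we also have
\begin{equation}\label{eq:Ha}
\|(H_a-\lambda)Gw\|_{H^{-1}(X_a\times\Omega^a)}\le C\cE(w)+Ch^\mu\|Gw\|.
\end{equation}

We call $G$ \emph{non-characteristic} if $\lambda-|\xi|^2\notin\spec H^a$ for
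all $\xi\in\supp g$.

\begin{lemma}\label{lem:ell}
If $G$ is non-characteristic, then $\|Gw\|_1\le C\cE(w)$ for $w\in\cH^1$.
\end{lemma}

\begin{proof}
Take $\tilde g\in\R+C_c^\infty(X_a)$ equal to $1$ near $\supp g$, with the same
support property. Then $z=\tilde g(D_a)Gw$ lies in $H_0^1(X_a\times\Omega^a)$
and differs there from $Gw$ by $O(h^\infty)\|w\|_1$. The subspace on which
$D_a\in\supp\tilde g$ reduces $H_a$, and $\lambda$ is not in the spectrum of the
restriction. Hence $\|z\|_{H^1}\le C\|(H_a-\lambda)z\|_{H^{-1}}$. Now use
\eqref{eq:Ha} and absorb the last term.
\end{proof}

\begin{lemma}\label{lem:part}
Let $K\subset X\setminus0$ be compact, and let $\delta(\rho)>0$ be given for
each $\rho\in\dT$ over $K$. There are finitely many localizers $G_j$, each
either non-characteristic or $\delta(\rho_j)$-close to some $\rho_j$, such that
$\|w-\sum G_j^2w\|_1\le Ch\|w\|_1$ for all $w\in\cH^1$ supported in $h^{-1}K$.
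\end{lemma}

\begin{proof}
For $x\in K\cap X'_a$, cover the compact fiber of $\dS$ over $x$ by finitely
many balls in $X_a$ with centers $\xi_i$ and radii $\delta(x,\xi_i)$. Write
$1=\sum g_i^2$ on $X_a$, with one function supported in each ball and one more,
constant near infinity, supported off the fiber. Choose a ball about $x$,
contained in $Y_a$, whose radius is smaller than all these radii. Finitely many
such balls cover $K$. Take $\varphi_k$ supported in them with
$\sum\varphi_k^4=1$ near $K$, and combine each $\varphi_k$ with its own
functions $g_i$. The principal symbol of $\sum G_j^2$ is then $1$ over a
neighborhood of $K$.
\end{proof}

\begin{prop}\label{prop:ell}
We have $W^l\setminus S^l\subset\dS$ for all $l\le\infty$. Moreover,
$W^\infty\setminus S^\infty$ is contained in the closure of
$\bigcup_{m\in\R}W^m$.
\end{prop}

\begin{proof}
Let $\rho\notin S^l$, and suppose that a small box $U$ about $\rho$ misses
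$\dS\cap W^m$ for all real $m\le l$. Both statements follow if we show that
$\rho\notin W^l$. Consider the localizers $G$ at $\rho$ that are supported in
$U$. They satisfy $\|Gu\|_1=\cO^{m-1}$ if $m$ is very negative. If this holds
for all of them and for some $m\le l$, then $\cE(Gu)=\cO^m$ by \eqref{eq:EG}.
Lemma~\ref{lem:ell} gives $\WF^{1,m}(Gu)\subset\dS\cap W^m\cap U=\emptyset$.
Lemmas~\ref{lem:ell} and~\ref{lem:part} then give $\|Gu\|_1=\cO^m$. Induction on
$m$ completes the proof.
\end{proof}

\section{Broken bicharacteristics}\label{sec:rays}
Several facts are immediate from Definition~\ref{def:ray}. Rays are continuous
curves in $\dT$, and their speeds are uniformly bounded. They can be dilated,
and two rays with a common endpoint can be concatenated. If $x(t)$ has a
non-zero limit at a finite endpoint, then by (ii) the ray extends continuously
to that endpoint. Finally, given a box $U$ there is $t_U>0$ such that a ray
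which is in the concentric box of half the size at time $0$ stays in $U$ for
$|t|\le t_U$. This is because $\xi_a$ is constant along it.

\begin{lemma}\label{lem:virial}
Let $(x,\xi)$ be a curve in $\dS$ satisfying {\rm(i)} and {\rm(ii)} of
Definition~\ref{def:ray}. Then $\xi$ is locally constant outside a closed
countable set of times. On any interval on which $x(t)\in Y_a$, the function
$\eta_a$ is locally Lipschitz, and almost everywhere
\begin{equation}\label{eq:virial}
\frac d{dt}|x^a|^2=4\eta_a,\qquad \frac d{dt}\eta_a=2|\xi^a|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first statement implies the second on any interval. Indeed, $\eta_a$ is
continuous, and it has the stated bounded derivative outside a countable set.

We prove the first statement, for intervals on which $x(t)\in Y_a$, by induction
on $a$. For $a=0$ it is (ii). In general, it holds on each component of
$\{t:x^a(t)\ne0\}$ by the inductive hypothesis. So \eqref{eq:virial} holds on
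such a component, and $|x^a|^2$ is convex and positive there. It cannot vanish
at both ends, so $\{t:x^a(t)=0\}$ is an interval. On that interval $\xi=\xi_a$
is constant.
\end{proof}

The case $a=1$ of \eqref{eq:virial} gives $\dot\sigma=2(|\xi|^2-\sigma^2)/|x|$.
If $\sigma$ is constant on a closed interval of positive length, then
$\xi=\sigma x/|x|$ almost everywhere on it. So $x/|x|$ and $\xi$ are constant
there, and by (iii) all the points are radial. Therefore, on any ray $\gamma$,
\begin{equation}\label{eq:mono}
\gamma(t_0)\ \text{non-radial},\ t<t_0<t'\quad\Longrightarrow\quad
\sigma(\gamma(t))<\sigma(\gamma(t_0))<\sigma(\gamma(t')).
\end{equation}

\begin{lemma}\label{lem:compact}
A sequence of rays defined on a fixed compact interval, with values in a compact
set $K\subset\dS$, has a subsequence converging pointwise to a ray in $K$.
\end{lemma}

\begin{proof}
Write the rays as $(x_n,\xi_n)$. We may assume that $x_n\to x$ uniformly.
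Suppose that $x(t_0)\in X'_a$. On a fixed neighborhood of $t_0$, and for large
$n$, $(x_n)_a$ is affine with velocity $2(\xi_n)_a$. So $(\xi_n)_a$ converges
there to a constant, which we take as the definition of $\xi(t_0)$. Then
$(x_n,\xi_n)\to(x,\xi)$ pointwise in $\dT$, and (ii) holds for the limit. So
does (i), because $\dot x^a=0$ almost everywhere on $\{t:x^a(t)=0\}$.

Now $\xi_n\to\xi$ weakly in $L^2$, and $x_n\cdot\xi_n\to x\cdot\xi$ pointwise.
By \eqref{eq:virial} with $a=1$, $\int|\xi_n|^2\,dt\to\int|\xi|^2\,dt$. Hence
$\xi_n\to\xi$ in $L^2$, and almost everywhere along a subsequence. If
$x(t)\in X'_a$, then $x_n(t)\in Y_a$ for large $n$. For almost every such $t$
this gives $\lambda-|\xi_n(t)|^2\in\Lambda'_a$. Since $\Lambda'_a$ is closed,
(iii) follows.
\end{proof}

\section{Positive commutators}\label{sec:comm}
A \emph{test operator} is an operator $\Phi=\Phi_0+\Phi_1$ of the following
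kind. The term $\Phi_0$ is the sum of a localizer and a function in
$C_c^\infty(X\setminus0;\R)$ of $x=hy$. The term $\Phi_1$ is
$\frac12(Z\cdot D+D\cdot Z)$, where $Z=Z(y;h)$ is a real vector field with
\begin{align}
&\partial_y^\alpha\bigl(Z-Z_0(hy)\bigr)=O(h)\quad\text{for all}\ \alpha,
\label{eq:Z1}\\
&Z^b=0\quad\text{where}\ |y^b|\le R_0,\ \text{for all}\ b.\label{eq:Z2}
\end{align}
Here $Z_0\in C_c^\infty(X\setminus0;X)$ is required to be tangent to every
$X_b$. The \emph{symbol} $\phi$ of $\Phi$ is the sum of $Z_0(x)\cdot\xi$ and the
principal symbol of $\Phi_0$.

By \eqref{eq:Z1}, $\Phi$ differs from an element of $\Psi^1$ by $h$ times a
first order differential operator whose coefficients have uniformly bounded
derivatives. Therefore
\begin{equation}\label{eq:TPhi}
T\in\Psi^m,\ m\in\{0,1\}\quad\Longrightarrow\quad
[T,\Phi]=O(h):H^1(X)\to H^{-m}(X).
\end{equation}

Functions of $\Phi$ need not preserve $\cH^1$, so we truncate their Fourier
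representation. For $F\in\R+C_c^\infty(\R;\R)$, written as
$F(t)=F(\infty)+\int e^{ist}\hat F(s)\,ds$, put
\[
F[\Phi]=F(\infty)+\int_{|s|\le1/h}e^{is\Phi}\hat F(s)\,ds .
\]
This operator is self-adjoint, and $F[\Phi]-F(\Phi)=O(h^\infty)$ on $L^2(X)$.

\begin{lemma}\label{lem:fc}
The operators $F[\Phi]$ are uniformly bounded on $\cH^{\pm1}$, and on these
spaces $F_1[\Phi]F_2[\Phi]=(F_1F_2)[\Phi]+O(h^\infty)$. The bound
\eqref{eq:TPhi} holds with $F[\Phi]$ in place of $\Phi$. For $w\in\cH^1$ and any
localizer $G$,
\begin{equation}\label{eq:fc}
\cE(F[\Phi]w)+\|[G,F[\Phi]]w\|_1\le C\cE(w).
\end{equation}
\end{lemma}

\begin{proof}
The group $e^{is\Phi_1}$ is the pull-back of half-densities by the flow of $Z$.
By \eqref{eq:Z2} this flow does not move $y^b$ when $|y^b|\le R_0$. So it
preserves $\Omega$ and each $V^c_b$. The operator $\Phi_0$ is bounded on $\cH^1$
and on every $H^k(X)$, and it commutes with the $V_b^c$. By the Dyson series,
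$e^{is\Phi}$ preserves these spaces and commutes with the $V_b^c$.

In commutators with $e^{is\Phi}$ we may thus replace $P$ by
$P^t=\Delta+\sum V_b^t-\lambda$. We compute on $\bigcap_kH^k(X)$, extend to
$H^1(X)$ by density, and restrict the resulting forms to $\cH^1$. We have
\begin{equation}\label{eq:PZ}
i[P^t,\Phi_1]=\sum_{j,k}D_j(\partial_jZ_k+\partial_kZ_j)D_k
+\tfrac12\Delta\operatorname{div}Z-\sum_bZ^b\cdot\nabla V_b^t .
\end{equation}
All derivatives of $Z$ are $O(h)$. Since $Z_0$ is tangent to $X_b$, also
$|Z^b|\le Ch\la y^b\ra$. With \eqref{eq:PG} this gives
$[P^t,\Phi]=O(h):H^1(X)\to H^{-1}(X)$, and likewise for $[\Delta,\Phi]$. By
Gronwall's inequality the norm of $e^{is\Phi}$ on $H^{\pm1}(X)$ is at most
$e^{Ch|s|}$.

The boundedness of $F[\Phi]$ follows. So does the product formula, because the
error is the integral of $e^{is\Phi}$ over $|s|\le2/h$ against a function of
$L^1$ norm $O(h^\infty)$. The identity
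\begin{equation}\label{eq:duhamel}
[T,e^{is\Phi}]=\int_0^se^{i(s-r)\Phi}\,i[T,\Phi]\,e^{ir\Phi}\,dr
\end{equation}
transfers commutator bounds from $\Phi$ to $F[\Phi]$. With $T=P^t$ it bounds the
first term in \eqref{eq:fc}. For $z=[G,F[\Phi]]w$ we now know that
$\|z\|\le Ch\|w\|_1$ and $\|Pz\|_{-1}\le C\cE(w)$. So \eqref{eq:coer} bounds the
second term.
\end{proof}

The next lemma provides ellipticity and a G\aa rding inequality for test
operators.

\begin{lemma}\label{lem:garding}
Let $\Phi$ be a test operator, let $l\in\R$, and let $w$ be a family with
$\cE(w)=\cO^l$. Put $W=\WF^{1,l}(w)$.
\begin{enumerate}
\item If $F$ vanishes near $\phi(\rb)$, then $\|GF[\Phi]w\|_1=\cO^l$ for all $G$
sufficiently close to $\rb$.
\item If $F$ vanishes near $\phi(W)$, then $\|F[\Phi]w\|_1=\cO^l$.
\item If $\phi>0$ on $W$ and $\|w\|_1=\cO^{l-1/2}$, then
$\la\Phi w,w\ra\ge-(\cO^l)^2$. This part does not require \eqref{eq:Z2}.
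\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be $\delta$-close to $\rb=(\xb,\xib)\in X'_b\times X_b$, and let
$w'\in\cH^1$. A Lipschitz function of $hy$, or of $D_b$, acts on $Gw'$ as
multiplication by its value at $\rb$, with an $L^2$ error at most
$C\delta\|Gw'\|+O(h^\infty)\|w'\|$. This applies to the localizer in $\Phi_0$:
if it has type $c$ and its spatial support contains $\xb$, then
$X_c\subset X_b$. Since $Z_0(\xb)\in X_b$, we also have
$Z_0(hy)\cdot D=Z_0(\xb)\cdot D_b+(Z_0(hy)-Z_0(\xb))\cdot D$. Hence
\begin{equation}\label{eq:freeze}
\|(\Phi-\phi(\rb))Gw'\|\le C_1\delta\|Gw'\|_1+Ch\|w'\|_1,
\end{equation}
with $C_1$ independent of $G$.

(i) Let $c>0$ be the distance from $\phi(\rb)$ to $\supp F$. Put $z=GF[\Phi]w$
and $z'=F[\Phi]Gw$. The spectral theorem gives
$c\|z'\|\le\|(\Phi-\phi(\rb))z'\|+O(h^\infty)$, and $\|z-z'\|_1=\cO^l$ by
\eqref{eq:fc}. By \eqref{eq:freeze}, $c\|z\|\le C_1\delta\|z\|_1+\cO^l$. On the
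other hand $\|z\|_1\le C_0\|z\|+\cO^l$ by \eqref{eq:coer}. It suffices to take
$\delta<c/(C_0C_1)$.

(ii) Apply Lemma~\ref{lem:part} to $w$, with small $\delta(\rho)$. By
\eqref{eq:fc}, it is enough to show that $\|G_jF[\Phi]w\|_1=\cO^l$ for each $j$.
If $G_j$ is non-characteristic, use Lemma~\ref{lem:ell}. If $\rho_j\in W$, use
(i). If $\rho_j\notin W$, use $\|G_jw\|_1=\cO^l$ and \eqref{eq:fc}.

(iii) By Lemma~\ref{lem:part} and \eqref{eq:TPhi},
$\la\Phi w,w\ra=\sum\la\Phi G_jw,G_jw\ra+O(h)\|w\|_1^2$. The terms with $G_j$
non-characteristic or $\rho_j\notin W$ are bounded by $(\cO^l)^2$. By
\eqref{eq:freeze}, each remaining term is at least
\[
\phi(\rho_j)\|G_jw\|^2-C_1\delta(\rho_j)\|G_jw\|_1^2-Ch\|w\|_1^2 .
\]
By \eqref{eq:coer} this is at least $-(\cO^l)^2$ if $\delta(\rho_j)$ is small
compared with $\phi(\rho_j)$.
\end{proof}

We need the Mourre estimate in the following form; see \cite[Lemmas~1.2 and~1.3,
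Section~1.2]{IS} and \cite[Theorem~2.4]{Gri}. Let $a\ne0$ and
$E\notin\Lambda_a$. There is a smooth vector field $\omega$ on $X^a$, a
rescaling of Graf's, such that
\begin{equation}\label{eq:graf}
\omega^b=0\ \text{where}\ |y^b|\le R_0\ \ (b\le a),\qquad
|\partial^\alpha(y^a\cdot\nabla)^k(\omega-y^a)|\le C_{\alpha k},
\end{equation}
and with the following property. Let $A=\frac12(\omega\cdot D+D\cdot\omega)$,
and let $i[H^a,A]$ be the bounded form on $H^1_0(\Omega^a)$ given by the
analogue of \eqref{eq:PZ}. Then there are $c>0$ and a compact operator $K$ with
\[
\psi(H^a)\,i[H^a,A]\,\psi(H^a)\ge\psi(H^a)(c-K)\psi(H^a)
\]
for all real $\psi\in C_c^\infty(\R)$ supported near $E$.

If $E\notin\Lambda'_a$, we can remove $K$ by shrinking the support of $\psi$ and
decreasing $c$. Taking $\psi=1$ near $E$, we have
$\|(1-\psi(H^a))z\|_{H^1}\le C\|(H^a-E)z\|_{H^{-1}}$. With a smaller $c>0$ we
obtain
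\begin{equation}\label{eq:mourre}
\la i[H^a,A]z,z\ra\ge c\|z\|^2-C\|(H^a-E)z\|^2_{H^{-1}(\Omega^a)},\qquad
z\in H^1_0(\Omega^a).
\end{equation}

We can now prove the basic estimate, in the form of a condition at minima.

\begin{prop}\label{prop:min}
Let $l\in\R$, and let $\rb=(\xb,\xib)\in X'_a\times X_a$ belong to
$W^l\setminus(W^{l-1/2}\cup S^l)$.
\begin{enumerate}
\item Let $\phi_1\in C^\infty(X;\R)$ and $\phi_2\in C^\infty(X_a;\R)$, with
$\nabla\phi_1(\xb)\in X_a$. If the restriction of $\phi_1(x)+\phi_2(\xi_a)$ to
$W^l$ has a local minimum at $\rb$, then $\xib\cdot\nabla\phi_1(\xb)\le0$.
\item If $\eta_a\ge0$ on $W^l$ near $\rb$, then
$E=\lambda-|\xib|^2\in\Lambda'_a$.
\end{enumerate}
\end{prop}

\begin{proof}
For $a=0$, (ii) is contained in Proposition~\ref{prop:ell}. In the other cases
we suppose that the conclusion fails, and show that $\rb\notin W^l$.

Put $\kappa=0$ in case (i). In case (ii) put $\kappa=1$ and $\phi_1=\phi_2=0$,
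and take $A$ from \eqref{eq:mourre}. Subtract a constant, add $|x-\xb|^2$ to
$\phi_1$ and $|\xi_a-\xib|^2$ to $\phi_2$, and cut both functions off away from
$\rb$. We then have
\begin{equation}\label{eq:strict}
\phi_1+\phi_2+\kappa\eta_a\ge|x-\xb|^2+|\xi_a-\xib|^2\quad
\text{on}\ W^l\ \text{near}\ \rb,
\end{equation}
and both sides vanish at $\rb$. Let $\theta\in C_c^\infty(Y_a;\R)$ equal $1$
near $\xb$, and set
\[
\Phi=\theta(hy)\bigl(\phi_1(hy)+\phi_2(D_a)+\kappa hA\bigr)\theta(hy),\qquad
M=ih^{-1}[P^t,\Phi].
\]
By \eqref{eq:graf}, $\Phi$ is a test operator, with
$Z=\kappa h\theta(hy)^2\omega(y^a)$ and $Z_0=\kappa\theta^2x^a$. Near $\rb$ its
symbol $\phi$ is the left side of \eqref{eq:strict}.

\emph{Step 1: the second commutator.} We claim that
\begin{equation}\label{eq:second}
[M,\Phi]=O(h):H^1(X)\to H^{-1}(X).
\end{equation}
The part of $M$ that comes from $\Phi_0$ is in $\Psi^1$, so \eqref{eq:TPhi}
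applies to it. By \eqref{eq:PZ}, the rest has the form
$\sum D_jm_{jk}D_k+m_0$. By \eqref{eq:V} and \eqref{eq:graf}, each coefficient
$m$ is a finite sum of products $m'(hy;h)\,m''(y^a)$, where $m'$ and its
derivatives are uniformly bounded, and $m''$, $\nabla m''$ and
$y^a\cdot\nabla m''$ are bounded. Here the $V_b^t$ with $b\le a$ enter through
$m''=\omega^b\cdot\nabla V_b^t$, and the others through derivatives of $J$ in
$m'$.

Thus $\nabla_{y_a}m$ and $Z\cdot\nabla m$ are $O(h)$, so that $[m,\Phi]=O(h)$ on
$L^2$. Also $[D_j,\Phi]=O(h)$ from $H^1(X)$ to $L^2$ and from $L^2$ to
$H^{-1}(X)$. This proves \eqref{eq:second}. Using \eqref{eq:duhamel} with $T=M$
and with $T=P^t$, we obtain, as forms on $\cH^1$,
\begin{equation}\label{eq:expand}
[M,F[\Phi]]=O(h),\qquad ih^{-1}[P,F[\Phi]]=MF'[\Phi]+O(h).
\end{equation}

\emph{Step 2: positivity.} We claim that if $G$ is $\delta$-close to $\rb$ and
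$\delta$ is small, then for some $c>0$
\begin{equation}\label{eq:pos}
\la MGw,Gw\ra\ge c\|Gw\|_1^2-C\cE(w)^2,\qquad w\in\cH^1 .
\end{equation}
Let $z=Gw$. Since $\theta=1$ near the support of $z$,
\[
\la Mz,z\ra=2\re\la\nabla\phi_1(hy)\cdot Dz,z\ra+\kappa\la i[H^a,A]z,z\ra
+O(h^\mu)\|z\|^2 .
\]
As in \eqref{eq:freeze}, the first term is at least
\[
2\xib\cdot\nabla\phi_1(\xb)\|z\|^2-C_1\delta\|z\|_1^2-O(h^\infty)\|w\|_1^2 .
\]
In case (i) we have $\xib\cdot\nabla\phi_1(\xb)>0$, and \eqref{eq:pos} follows
from \eqref{eq:coer}.

In case (ii) we have $\nabla\phi_1(\xb)=0$. In the second term we may replace
$z$ by $\tilde z=\tilde g(D_a)z$, at a cost $O(h^\infty)\|w\|_1^2$. Here
$0\le\tilde g\le1$, $\tilde g=1$ near $\supp g$, and $\tilde g$ is supported
within $2\delta$ of $\xib$. The operator $\tilde g(D_a)$ maps
$H^{-1}(X_a\times\Omega^a)$ to $L^2(X_a;H^{-1}(\Omega^a))$, and
\[
(H^a-E)\tilde z=\tilde g(D_a)(H_a-\lambda)z-(D_a^2-|\xib|^2)\tilde z .
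\]
By \eqref{eq:Ha}, the norm of this in $L^2(X_a;H^{-1}(\Omega^a))$ is at most
$C\cE(w)+(C_2\delta+Ch^\mu)\|z\|$, with $C_2$ independent of $G$. Integrating
\eqref{eq:mourre} over $y_a$, and using \eqref{eq:coer}, we get \eqref{eq:pos}
for small $\delta$ and $h$.

\emph{Step 3: the cutoff errors.} Choose localizers $G_0\prec G\prec\tilde G$ at
$\rb$, and put $u'=\tilde Gu$ and $v=Gu'$. We take them so close to $\rb$ that
\eqref{eq:pos} holds, that \eqref{eq:strict} holds on $W^l\cap\supp\tilde G$
with left side $\phi$, and that
\[
\|u'\|_1=\cO^{l-1/2},\qquad\cE(u')=\cO^l,\qquad\|Gf\|_{-1}=\cO^{l+1}.
\]
By \eqref{eq:strict}, $\phi\ge0$ on $\WF^{1,l}(v)$, and there is $\ep>0$ such
that $\phi\ge2\ep$ on $\WF^{1,l}((1-G_0)u')$.

Let $\chi_1$ be smooth, equal to $0$ for $t\le-2$ and to $1$ for $t\ge-1$. Put
$\chi(t)=\chi_1(t)e^{-1/(\ep-t)}$ for $t<\ep$, and $\chi(t)=0$ for $t\ge\ep$.
Then
\[
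(\chi^2)'=-\beta^2+\chi_2,\qquad\beta(t)=\sqrt2\,\chi(t)/(\ep-t),
\]
where $\beta,\chi_2\in C_c^\infty(\R)$, $\beta(0)>0$ and
$\supp\chi_2\subset[-2,-1]$. Let $Q=\chi[\Phi]$.

With $T=h^{-1}[P,G]\in\Psi^1$ we have $Pv=Gf+hT(1-G_0)u'+O(h^\infty)$. By
Lemma~\ref{lem:fc}, $[Q,T]=O(h)$ from $\cH^1$ to $\cH^{-1}$. By
Lemma~\ref{lem:garding}(ii), $\|Q(1-G_0)u'\|_1=\cO^l$. Hence
\begin{equation}\label{eq:QPv}
\|QPv\|_{-1}=\cO^{l+1}.
\end{equation}

\emph{Step 4: the estimate.} Let $\chi_3\in C_c^\infty((-\infty,0);\R)$ equal
$1$ on $\supp\chi_2$. By \eqref{eq:expand} and Lemma~\ref{lem:fc},
\[
ih^{-1}[P,Q^2]=-\beta[\Phi]M\beta[\Phi]+\chi_3[\Phi]M\chi_2[\Phi]+O(h)
\]
as forms on $\cH^1$. We evaluate this at $v$. The left side is at most
$2h^{-1}\|QPv\|_{-1}\|Qv\|_1$ in absolute value. Since $\chi$ is a smooth
multiple of $\beta$, we have $\|Qv\|_1\le C\|\beta[\Phi]v\|_1+O(h^\infty)$. The
second term on the right is bounded by $(\cO^l)^2$, by
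Lemma~\ref{lem:garding}(ii). So is the third, because $\|v\|_1=\cO^{l-1/2}$. By
\eqref{eq:fc}, $\beta[\Phi]v$ differs from $G\beta[\Phi]u'$ by $\cO^l$ in
$\cH^1$, so \eqref{eq:pos} applies to the first term. With \eqref{eq:QPv} we get
\[
\|\beta[\Phi]v\|_1^2\le\cO^l\,\|\beta[\Phi]v\|_1+(\cO^l)^2 .
\]
All norms are finite for each $h$, so $\|\beta[\Phi]v\|_1=\cO^l$.

Finally write $1=\beta_1\beta+F$, with $\beta_1\in C_c^\infty(\R;\R)$ and $F=0$
near $0=\phi(\rb)$. Let $G_1$ be a localizer at $\rb$ which is sufficiently
close to $\rb$. Then
\[
G_1u=G_1\beta_1[\Phi]\beta[\Phi]v+G_1F[\Phi]v+O(h^\infty).
\]
By Lemma~\ref{lem:garding}(i), $\|G_1u\|_1=\cO^l$. This contradicts
$\rb\in W^l$.
\end{proof}

\section{Propagation of singularities}\label{sec:prop}
The passage from Proposition~\ref{prop:min} to rays is purely geometric.

\begin{prop}\label{prop:local}
Let $l\in\R$. Every point of $W^l\setminus(W^{l-1/2}\cup S^l)$ is the final
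point of a ray in $W^l$.
\end{prop}

\begin{proof}
Let the point be $\rb=(\xb,\xib)\in X'_a\times X_a$. By induction we may assume
the result over $X'_b$ for all $b<a$. Take a box $U$ about $\rb$ whose closure
misses $W^{l-1/2}\cup S^l$. Then $W^l\cap\overline U$ is a compact subset of
$\dS$. There are two cases.

Suppose first that $\rb$ is a limit of points $\rho_n\in W^l$ with
$\eta_a(\rho_n)<0$. By \eqref{eq:virial}, $\eta_a$ stays negative along any ray
in $U$ that ends at $\rho_n$. Such a ray therefore never meets $X_a$, and by the
inductive hypothesis it can be continued backwards in $W^l$ from its initial
point. For large $n$, Zorn's lemma and the remarks at the start of
Section~\ref{sec:rays} give a ray $[-t_U,0]\to W^l\cap U$ ending at $\rho_n$.
Lemma~\ref{lem:compact} now gives a ray in $W^l$ ending at $\rb$.

Otherwise we can shrink $U$ so that $\eta_a\ge0$ on $W^l\cap U$. By
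Proposition~\ref{prop:min}(ii), $\lambda-|\xib|^2\in\Lambda'_a$, so
$t\mapsto(\xb+2t\xib,\xib)$ is a ray for small $|t|$. We show that its backward
half lies in $W^l$, following Bony's argument. Put $p(t)=\xb-2t\xib$ and
\[
d(t)=\min\{|x-p(t)|^2+|\xi_a-\xib|^2:\ (x,\xi)\in W^l\cap\overline U\}.
\]
The function $d$ is continuous and $d(t)\le4t^2|\xib|^2$. So for small $t\ge0$
the minimum is attained at a point $(x,\xi)\in U$, say in $X'_b\times X_b$ with
$b\le a$. We have $x-p(t)\in X_b$, and $\xi_a$ is a function of $\xi_b$. Hence
Proposition~\ref{prop:min}(i) applies at $(x,\xi)$, and it gives
\[
0\ge\xi\cdot(x-p(t))=\xi_a\cdot(x-p(t))+\eta_a\ge\xi_a\cdot(x-p(t)).
\]
Using $(x,\xi)$ as a competitor at the time $t+s$, $s>0$, we find
\begin{align*}
d(t+s)-d(t)&\le4s\,\xib\cdot(x-p(t))+O(s^2)\\
&\le4s\,(\xib-\xi_a)\cdot(x-p(t))+O(s^2)\le2s\,d(t)+O(s^2).
\end{align*}
The upper right derivative of $e^{-2t}d(t)$ is thus non-positive. Since
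$d(0)=0$, we get $d(t)=0$, that is $(p(t),\xib)\in W^l$, for small $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
The inclusion in $\dS$ is Proposition~\ref{prop:ell}. Suppose first that $l$ is
finite, and let $\rho\in W^l\setminus S^l$. Let $m$ be the least of the numbers
$l,l-\frac12,l-1,\dots$ for which $\rho\in W^m$. Since $S^m\subset S^l$,
Proposition~\ref{prop:local} gives a ray in $W^m\subset W^l$ ending at $\rho$.
Complex conjugation commutes with $P$ and acts on wave front sets by
$(x,\xi)\mapsto(x,-\xi)$. So there is also a ray in $W^l$ starting at $\rho$.

By Zorn's lemma there is a maximal ray through $\rho$ in $W^l\setminus S^l$,
defined on an open interval. At a finite endpoint at which $x(t)\not\to0$, it
has a limit in $W^l$. This limit lies in $S^l$, since otherwise the ray could be
continued.

Now let $l=\infty$. By Proposition~\ref{prop:ell}, a point
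$\rho\in W^\infty\setminus S^\infty$ is a limit of points $\rho_n\in W^{l_n}$
with $l_n$ finite. Take a box $U$ about $\rho$ whose closure misses $S^\infty$.
By what we have proved, for large $n$ there are rays
$[-t_U,t_U]\to W^{l_n}\cap U\subset W^\infty$ which are at $\rho_n$ at time $0$.
Lemma~\ref{lem:compact} gives a ray in $W^\infty$ through $\rho$, and we extend
it as before.
\end{proof}

\section{The radial sets}\label{sec:radial}
Let $\rb=(e,\xib)\in X'_a\times X_a$ be an outgoing radial point, normalized so
that $|e|=1$. Thus $\xib=\sib e$ with $\sib>0$. For $x$ in a thin cone about $e$
contained in $Y_a$, write
\[
s=x\cdot e,\qquad x^\perp=x-se,\qquad\zeta=|x^\perp|/s,\qquad
\nu=\xi\cdot\nabla\zeta .
\]
The sign of $\nu$ tells whether a particle is leaving or entering a cone
$\{\zeta\le\delta\}$. Since $e\in X_b$ for $b\le a$, the vector field
$\nabla\zeta$ is tangent to these $X_b$. So $\nu$ is continuous on $\dS$ where
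$x^\perp\ne0$.

\begin{prop}\label{prop:flux}
Let $l-\mu/2\le m<l$, and suppose that $\rb\in W^l\setminus(W^m\cup S^l)$. For
all small $\delta>0$, the set
\[
K_\delta=W^l\cap\{s=1,\ \zeta=\delta,\ \xi_a=\xib\}
\]
contains a point with $\nu\le0$ if $l<-1/2$, and a point with $\nu\ge0$ if
$m>-1/2$.
\end{prop}

\begin{proof}
Choose $\delta_0$ so that $\|Gu\|_1=\cO^m$ and $\|Gf\|_{-1}=\cO^{l+1}$ for all
localizers of type $a$ supported in
$\{s>0,\ \zeta<\delta_0,\ |\xi_a-\xib|<\delta_0\}$. Let $\delta<\delta_0/2$. We
assume that $\pm\nu>0$ on $K_\delta$, with the upper sign if $l<-1/2$ and the
lower sign if $m>-1/2$, and we show that $\rb\notin W^l$. By compactness and
homogeneity, there is a positive $\delta_1<\min(\delta,\sib/4)$ such that
\begin{equation}\label{eq:side}
\pm\nu>0\quad\text{on}\quad
W^l\cap\{s>0,\ |\zeta-\delta|\le\delta_1,\ |\xi_a-\xib|\le\delta_1\}.
\end{equation}

Choose $\Theta\in C^\infty(\R)$ with $\Theta=0$ for $s\le\frac12$, $\Theta=1$
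for $s\ge2$, and $\Theta'>0$ in between. We take $\Theta=e^{-1/(s-1/2)}$ just to
the right of $\frac12$, and $\Theta=1-e^{-1/(2-s)}$ just to the left of $2$. Put
$k(s)=\Theta(s)-\Theta(s/2)$. Then $\Theta'$, $1-\Theta$ and $k$ have smooth
square roots, and $k(s)\le C(\Theta'(s)+\Theta'(s/2))$. Define $\psi\ge0$ by
$\psi(\zeta)^2=1-\Theta(1+(\zeta-\delta)/\delta_1)$, and set
\[
\vartheta=k(s)\psi(\zeta)^2,\qquad q=\Theta'(s)^{1/2}\psi(\zeta),\qquad
p=\bigl(-k(s)(\psi^2)'(\zeta)\bigr)^{1/2}.
\]
These functions of $x$ belong to $C_c^\infty(Y_a)$, and
\begin{equation}\label{eq:weight}
\nabla\vartheta=\bigl(q(x)^2-\tfrac12q(x/2)^2\bigr)e-p^2\nabla\zeta,\qquad
\vartheta^2\le C\bigl(q(x)^2+q(x/2)^2\bigr).
\end{equation}

Let $G$ be a localizer at $\rb$, of the kind fixed at the start of the proof,
with $\varphi=1$ near $\supp\vartheta$ and with $g$ supported in
$|\xi_a-\xib|\le\delta_1$. Put $v=v_h=Gu$, so that $\|v\|_1=\cO^m$ and
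$\cE(v)=\cO^l$. Define
\[
N(h)=h\re\la q^2\,e\cdot Dv,v\ra,\qquad
L(h)=h\re\la p^2\,\nabla\zeta\cdot Dv,v\ra ,
\]
with the coefficients evaluated at $x=hy$. These are the flux through a cross
section of the cone and the flux through its side.

We have $N(h)=h\la e\cdot D(qv),qv\ra$, and $e\cdot\xi_a\ge3\sib/4$ on
$\supp g$. Hence
\begin{equation}\label{eq:N}
N(h)\ge\tfrac12\sib h\|qv\|^2-O(h^\infty).
\end{equation}
Similarly $L(h)=h\la\Phi_1pv,pv\ra$, where $Z=Z_0(hy)$ and $Z_0$ is
$\nabla\zeta$ cut off outside a neighborhood of $\supp p$. By \eqref{eq:side}
and Lemma~\ref{lem:garding}(iii),
\begin{equation}\label{eq:L}
\pm L(h)\ge-h(\cO^l)^2 .
\end{equation}

Since the potentials are real,
$\im\la Pv,\vartheta v\ra=h\re\la\nabla\vartheta\cdot Dv,v\ra$. Both
$\varphi(hy)$ and $\varphi(hy/2)$ equal $1$ near the support of $q(hy/2)$, so
$q(hy/2)(v_h-v_{h/2})=O(h^\infty)$ in $\cH^1$. Thus \eqref{eq:weight} gives
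\begin{equation}\label{eq:balance}
\im\la Pv,\vartheta v\ra=N(h)-N(h/2)-L(h)+O(h^\infty).
\end{equation}
We estimate the left side using $Pv=Gf+[P,G]u$. The first two terms in
\eqref{eq:PG} contribute $O(h^\infty)$, because $\varphi=1$ near
$\supp\vartheta$. The third contributes at most $h^{1+\mu}(\cO^m)^2$, which is
$h(\cO^l)^2$. For any $\ep>0$,
\[
|\la Gf,\vartheta v\ra|\le\ep h\|\vartheta v\|_1^2+h(\cO^l)^2 .
\]
Moreover, \eqref{eq:coer}, \eqref{eq:weight} and \eqref{eq:N} give
$h\|\vartheta v\|_1^2\le C(N(h)+N(h/2))+h(\cO^l)^2$. By \eqref{eq:N} we may
replace $N$ by its positive part, at a cost $O(h^\infty)$. Then \eqref{eq:L} and
\eqref{eq:balance} yield, for every $\ep>0$,
\[
\pm\bigl(N(h/2)-N(h)\bigr)\le\ep\bigl(N(h)+N(h/2)\bigr)+h(\cO^l)^2 .
\]

Let $N_j$ be the integral of $N(h)\,dh/h$ over $[2^{-j-1},2^{-j}]$. The last
inequality shows that for every $\alpha>1$ there are $r_j\ge0$, with
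$\sum2^{(2l+1)j}r_j<\infty$, such that for large $j$
\[
N_{j+1}\le\alpha N_j+r_j\quad\text{if}\ l<-\tfrac12,\qquad
N_j\le\alpha N_{j+1}+r_j\quad\text{if}\ m>-\tfrac12 .
\]
In the first case take $\alpha<2^{-(2l+1)}$. Multiplying by $2^{(2l+1)j}$ and
summing gives $\sum2^{(2l+1)j}N_j<\infty$. In the second case take
$\alpha<2^{2m+1}$. Since $\|v\|_1=\cO^m$, we have $N_j=O(2^{-(2m+1)j})$.
Iteration therefore gives $N_j\le\sum_{n\ge0}\alpha^nr_{j+n}$. As
$\alpha<2^{2l+1}$, we again get $\sum2^{(2l+1)j}N_j<\infty$.

In both cases \eqref{eq:N} and \eqref{eq:coer} show that $\|qv\|_1=\cO^l$. Since
$q(e)>0$, this means that $\rb\notin W^l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
Incoming points are reduced to outgoing ones by complex conjugation. The sets
$W^l$ and $S^l$ increase with $l$, so we may decrease $l$ as long as
$\rb\in W^l$. We can thus assume that $\rb\notin W^m$ for some
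$m\in[l-\mu/2,l)$, with $m>-1/2$ in case (ii). Fix $\delta_0>0$ such that
\[
\Gamma=\{s>0,\ \zeta\le\delta_0,\ \xi_a=\xib\}
\]
lies over $Y_a$ and misses $S^l$. Let $E=\lambda-\sib^2$. Since $\Lambda'_a$ is
countable, we can let $\delta\to0$ through values with
\begin{equation}\label{eq:generic}
E-\sib^2\delta^2\notin\Lambda'_a .
\end{equation}
Let $\rho_\delta\in K_\delta$ be given by Proposition~\ref{prop:flux}.

On $\Gamma$ we have $\xi\cdot x^\perp=\eta_a$ and
$|\xi|^2=\sib^2+|\xi^a|^2$. Along a ray in $\Gamma$, $\dot s=2\sib$, so we may
use $s$ as the parameter. Put $n(s)=|x^\perp|$. By \eqref{eq:virial} and
Definition~\ref{def:ray}(iii), almost everywhere
\begin{equation}\label{eq:n}
(n^2)'=2\eta_a/\sib,\qquad(n^2)''=2|\xi^a|^2/\sib^2,\qquad
E-|\xi^a|^2\in\Lambda'_a .
\end{equation}
Since $|\eta_a|\le n|\xi^a|$, it follows that $n$ is convex. At $\rho_\delta$ we
have $s=1$, $n=\delta$ and $\nu=\eta_a/\delta-\sib\delta=\sib(n'-\delta)$.

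(i) By Theorem~\ref{thm:prop} we can follow a ray in $W^l$ backwards from
$\rho_\delta$. While it remains in $\Gamma$, the function $n(s)-\delta s$ is
convex, vanishes at $s=1$, and has non-positive derivative there. By
\eqref{eq:generic} and \eqref{eq:n}, it does not vanish on any interval. So it
is positive for $s<1$, and it grows as $s$ decreases. The ray therefore cannot
tend to the origin within $\Gamma$, and it reaches $\zeta=\delta_0$ at some
$s=1/T_\delta\in(0,1)$. Dilating by $T_\delta$, we obtain a ray in
$W^l\cap\Gamma$, defined for $1\le s\le T_\delta$, with
\[
n(1)=\delta_0,\qquad n'\le\delta,\qquad n(T_\delta)=\delta T_\delta .
\]

Along a subsequence $T_\delta\to T\le\infty$, and $T>1$ because speeds are
bounded. Lemma~\ref{lem:compact} and a diagonal argument give a limiting ray in
$W^l\cap\Gamma$ on $[1,T)$. Along it $n(1)=\delta_0$ and $n$ is non-increasing.
If $T$ is finite, then $n(s)\to0$ as $s\to T$. We restrict this ray to the
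interval on which $n>0$. At the right end of that interval $\zeta=n/s\to0$, so
the ray converges to $\rb$ modulo dilations. It has no radial points, since
$\xi\cdot x^\perp\le0$ along it, whereas $\xi=\sib x/s$ at a radial point of
$\Gamma$.

(ii) The points $\rho_\delta$ tend to $\rb$. They are non-radial by
\eqref{eq:generic}, since a radial point of $K_\delta$ would have
$|\xi|^2=\sib^2(1+\delta^2)$. The inequality $\nu\ge0$ means that
$\eta_a\ge\sib\delta^2$, so
\[
\sigma(\rho_\delta)=(\sib+\eta_a)(1+\delta^2)^{-1/2}
\ge\sib(1+\delta^2)^{1/2}>\sib .
\]

Suppose in addition that $\Lambda'_a\cap(E-c^2\sib^2,E)=\emptyset$ for some
$c>0$. By Theorem~\ref{thm:prop} there are rays in $W^l\cap\Gamma$ starting at
$\rho_\delta$, defined on an interval $1\le s\le s_1$ that is independent of
small $\delta$. Along them $\eta_a$ is non-decreasing, hence positive, so
$\xi^a\ne0$. By \eqref{eq:n}, $|\xi^a|\ge c\sib$ almost everywhere, and
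therefore $n(s)\ge c(s-1)$. A limiting ray starts at $\rb$ and satisfies the
same inequality. Along it $x_a=se$, so $|x^a|=n>0$ for $s>1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radial}]
(i) Take a neighborhood $U$ of $\rho$, disjoint from $S^\infty$, in which all
points of $W^\infty$ are radial and have $\xi\neq0$. By
Theorem~\ref{thm:radial}(i), $W^l\cap U=\emptyset$ for $l<-1/2$. By
Theorem~\ref{thm:radial}(ii), $W^l\cap U$ is independent of
$l\in(-1/2,\infty)$. This set is closed in $U$, so it equals $W^\infty\cap U$ by
Proposition~\ref{prop:ell}.

(ii) A component of $W^l$ is closed and conic, hence compact modulo dilations.
By Theorem~\ref{thm:prop} and \eqref{eq:mono}, a point at which $\sigma$ is
minimal on the component is radial. By Theorem~\ref{thm:radial}(i) and
\eqref{eq:mono}, it is not outgoing. Since $\lambda\notin\Lambda_1$, it is
incoming. In the same way the maximum is attained at an outgoing radial point.
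\end{proof}

\section{The resolvent}\label{sec:res}
We use the following consequence of \cite[Corollaries~1.9 and~1.10]{AIIS}. There
is a smooth function $r\ge1$ on $X$, with $r=|y|+O(1)$, such that
$\omega=r\nabla r$ satisfies \eqref{eq:graf} for $a=1$, and such that the
following holds with $B=\frac12(\nabla r\cdot D+D\cdot\nabla r)$. Under the
hypotheses of Theorem~\ref{thm:res}, $u=R(\lambda+i0)f$ exists in
$\la y\ra\cH^1$, and there is $l_0\in(-1/2,0)$ such that
\begin{equation}\label{eq:AIIS}
\la y\ra^{l_0}F(B)u\in L^2(\Omega)\quad\text{for all}\
F\in C_c^\infty((-\infty,0)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Note that $S^l=\emptyset$. We first show that $\sigma\ge0$ on $W^{l_0}$. Let
$\rb=(\xb,\xib)$ have $\sigma(\rb)<0$. Take a real $F$ as in \eqref{eq:AIIS}
which equals $1$ near $\sigma(\rb)$, and take
$\theta\in C_c^\infty(X\setminus0;\R)$ equal to $1$ near $\xb$. Then
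$\Phi=\theta(hy)B\theta(hy)$ is a test operator with symbol $\theta^2\sigma$,
and $w=\theta(hy)u$ is a family with $\cE(w)=\cO^{l_0}$.

Let $G$ be a localizer at $\rb$ which is close to $\rb$. The groups $e^{isB}$
and $e^{is\Phi}$ are given by flows of bounded speed, which agree where
$\theta(hy)=1$. So $Ge^{isB}u=Ge^{is\Phi}w$ for $|s|\le c/h$, for some $c>0$,
and $e^{isB}$ grows at most polynomially on weighted $L^2$ spaces. Hence
$GF[\Phi]w=GF(B)u+O(h^\infty)$, and this has $L^2$ norm $\cO^{l_0}$ by
\eqref{eq:AIIS}. By Lemma~\ref{lem:garding}(i), so does $G(1-F)[\Phi]w$. Adding
the two and using \eqref{eq:coer}, we get $\rb\notin W^{l_0}$.

Suppose that $l$ is finite and $W^l\ne\emptyset$. By Theorem~\ref{thm:prop} and
\eqref{eq:mono}, the minimum of $\sigma$ on $W^l$ is attained at a radial point.
If that point were incoming, it would not be in $W^{l_0}$, and
Theorem~\ref{thm:radial}(ii) would give points of $W^l$ with smaller $\sigma$.
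So $\sigma\ge\operatorname{dist}(\lambda,\Lambda_1)^{1/2}>0$ on $W^l$. By
Proposition~\ref{prop:ell} the same bound holds when $l=\infty$.

Finally, given a point of $W^l$, take a ray in $W^l$ which ends there and is
maximally extended backwards. Let $K$ be the smallest closed conic set
containing it. After a dilation that brings one of its points to $|x|=1$, the
ray extends backwards from that point for a fixed time. By
Lemma~\ref{lem:compact}, each point of $K$ is therefore the final point of a ray
in $K$. By \eqref{eq:mono}, the minimum of $\sigma$ on $K$ is attained at a
radial point, and this point is outgoing.
\end{proof}

\appendix
\section{Comparison with the scattering calculus}
Suppose that there are no hard cores and that the $V_a$ are smooth
polyhomogeneous symbols of order $-1$, as in \cite{V}. We check that
Theorem~\ref{thm:prop} implies \cite[Theorem~2.2]{V}. Modulo dilations, our
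$\dS$ is the set $\dot\Sigma(\lambda)$ of that paper, with the same topology
\cite[Section~4]{V}.

We first compare the curves. Given a ray, put $\hat x=x/|x|$ and introduce a
parameter $t'$ by $dt'=dt/|x|$. Since speeds are bounded, $|t'|\to\infty$ if
$x\to0$ or $|t|\to\infty$. Let $q(x,\xi)$ be smooth, homogeneous of degree zero
in $x$, and independent of $\xi^a$ when $x\in X'_a$, for all $a$. These are the
$\pi$-invariant functions of \cite{V}. Along the ray $q$ is continuous. By
Lemma~\ref{lem:virial} it is Lipschitz in $t'$, with derivative
$2|x|\,\xi\cdot\partial_xq$. This is the rescaled Hamilton vector field of
\cite{V} applied to $q$.

For almost all times, $(\hat x,\xi)$ lies in the compact set
\[
\bigcup_b\{(x,\xi)\in X_b\times X_b:\ |x|=1,\ \lambda-|\xi|^2\in\Lambda'_b\},
\]
which is the union of the sets $\Sigma_b(\lambda)$ of \cite{V}. As $t\to t_0$,
each limit point of $(\hat x,\xi)$ in this set projects to the point of the ray
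at time $t_0$. Averaging the derivative, we see that the one-sided lower
derivatives of $q$ at $t_0$ are at least the infimum of
$2|x|\,\xi\cdot\partial_xq$ over the points of the $\Sigma_b(\lambda)$ with this
projection. This is \cite[Definition~2.1]{V}.

We next compare the wave front sets for $w=\psi(H)w'$, where $w'$ is tempered
and $\psi\in C_c^\infty(\R)$. All derivatives of $w$ lie in one weighted $L^2$
space. Let $\rb\in X'_a\times X_a$, let $g$ be a cutoff near $\xib$, and let
$\varphi_0(y)$ be a conic cutoff near the direction of $\xb$. Decomposition in
$|y|$ and interpolation show that $\rb\notin\WF^{1,\infty}(w)$ if and only if
$g(D_a)\varphi_0w$ is Schwartz for all sufficiently narrow cutoffs. The order of
the two factors is immaterial.

By the criterion stated before \cite[Theorem~2.2]{V}, this condition implies
$\rb\notin\WFSc(w)$. Conversely, suppose that $\rb\notin\WFSc(w)$, and let
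$\psi_0\in C_c^\infty(\R)$ equal $1$ on $\supp\psi$. By \cite[Lemma~6.1]{V},
$\varphi_0g(D_a)\psi_0(H)$ is an operator of order $-\infty$ in the many-body
calculus. Its operator wave front set is compact, and it misses $\WFSc(w)$ if
the cutoffs are narrow. So this operator maps $w$ to a Schwartz function
\cite[Section~4]{V}. The two wave front sets of $w$ therefore agree.

Finally, let $u$ be any tempered distribution, let $f=Pu$, and take $\psi=1$
near $\lambda$. Then $u-\psi(H)u=\tilde\psi(H)f$, where
$\tilde\psi(t)=(1-\psi(t))/(t-\lambda)$. Both $\psi(H)$ and $\tilde\psi(H)$
belong to the calculus, so they do not enlarge $\WFSc$ \cite[Sections~4
and~9]{V}. Hence $\WFSc(u)$ and $\WFSc(\psi(H)u)$ agree outside $\WFSc(f)$, and
$\WFSc(P\psi(H)u)\subset\WFSc(f)$. Applying Theorem~\ref{thm:prop} to
$\psi(H)u$, with $l=\infty$, gives \cite[Theorem~2.2]{V}.

\end{document}
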